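\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the identity of type $B_2^{(1)}$]{An elementary proof of the principal subspace identity of type $B_2^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rogers--Ramanujan type identity which M. Butorac obtained from quasi-particle bases for the affine Lie algebra of type $B_2^{(1)}$. Two recurrences for a series in one variable show that the quotient of the two sides is invariant under the Weyl group, and hence equals $1$. Only formal power series are used, and the same argument applies to every finite root system.
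\end{abstract}

\maketitle

\section*{INTRODUCTION}
Since the work of B. L. Feigin and A. V. Stoyanovsky \cite{FS} and of G. Georgiev \cite{G}, quasi-particle bases of principal subspaces have been a source of $q$-series identities. In \cite{B1}, M. Butorac found such a basis for the principal subspace of the generalized Verma module $N(k\Lambda_0)$ of type $B_2^{(1)}$. Comparing it with a Poincar\'e--Birkhoff--Witt basis, she obtained the main result of that paper, the identity stated below. Her proof needs vertex operator relations for spanning. For linear independence it needs standard modules of all levels, an intertwining operator, a simple current and Georgiev's theorem for $\widehat{sl}_2$.
\par This method was later carried over to the remaining types (cf. \cite{B2}, \cite{B3}, \cite{BK}). For simply laced root systems the corresponding identities also follow from J. Hua's count of quiver representations \cite{Hu}, and S. O. Warnaar \cite{W} proved a bounded version in type $A_2$ with Hall--Littlewood functions. The recent $B_2$ Bailey lemma of X. Ding and L. H. Sun \cite{DS} concerns a different sum, with the two bases $q$ and $q^2$. We know of no earlier proof of Butorac's identity that avoids representation theory.
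\par Here we prove it directly. For a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, padded with zeros, write
\begin{equation*}
|\lambda|=\sum_{s\geq1}\lambda_s,\qquad (q)_\lambda=\prod_{s\geq1}(q)_{\lambda_s-\lambda_{s+1}},\qquad\text{where}\quad (q)_r=(1-q)\cdots(1-q^r).
\end{equation*}
\begin{thm1}
With $\lambda$ and $\mu$ running over all partitions,
\begin{multline*}
\prod_{m>0}\frac{1}{(1-q^my_1)(1-q^my_2)(1-q^my_1y_2)(1-q^my_1y_2^2)}\\
=\sum_{\lambda,\mu}\frac{q^{\sum_s\lambda_s^2+\sum_s\mu_s^2-\sum_s\lambda_s(\mu_{2s-1}+\mu_{2s})}}{(q)_\lambda\,(q)_\mu}\,y_1^{|\lambda|}y_2^{|\mu|}.
\end{multline*}
\end{thm1}
In the notation of \cite{B1}, $\lambda_s=r_1^{(s)}$ and $\mu_s=r_2^{(s)}$, and sequences that differ only by trailing zeros are identified. The basis theorems of \cite{B1} are neither used nor reproved.
\par If one of the two partitions is fixed, the sum over the other is one of the four infinite products times a palindromic polynomial (Proposition \ref{prop:pal}). We never need to compute this polynomial. Its symmetry alone makes the quotient of the two sides invariant under both simple reflections, and a power series with this invariance is constant.
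\par Both steps have precedents. For $q=1/p$, the polynomial counts the subgroups of a finite abelian $p$-group by order, and its symmetry is Pontryagin duality. In this form Proposition \ref{prop:pal} is known from the work of C. Delaunay and F. Jouhet on Cohen--Lenstra averages \cite{DJ} (see in particular their Theorem 5, and cf. \cite[Section 3]{W}). For these subgroup numbers, (\ref{eq:rec1}) below is a recurrence of T. Stehling \cite{S}. We prove the proposition from scratch, by reading this recurrence and its mirror image off the defining series. The second step is patterned on the usual proof of the denominator identity (cf. \cite{K}). Weyl group invariance was also used to evaluate fermionic formulas at $q=1$ in \cite{HKOTY}.
\par Section 1 contains the notation and a classical summation, Section 2 the palindromic polynomials, and Section 3 the proof of the Theorem. The last subsection, which is not needed for type $B_2$, treats the other root systems.

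\section{Preliminaries}
\subsection{Partitions and formal series}
Denote by $\ell(\mu)$ the number of nonzero parts of a partition $\mu$. Sequences are added componentwise, and $(\mu|\nu)=\sum_s\mu_s\nu_s$. The partition with $k$ parts equal to $1$ is written $1^k$.
\par We work with formal power series in $y$, or in $y_1,y_2$, over the field $K=\mathbb{Q}((q))$. In each sum over partitions below, only finitely many terms contribute to a given monomial in these variables, so the sums may be rearranged freely. Set
\begin{equation*}
E(y)=\prod_{m>0}(1-q^my)\in\mathbb{Z}[[q,y]]\subset K[[y]],
\end{equation*}
so that
\begin{equation}\label{eq:E}
E(y)=(1-qy)E(qy).
\end{equation}

\subsection{Cauchy's identity}
We need only one summation, the Durfee square identity of Cauchy, together with its finite form (cf. \cite{A}).
\begin{lem}\label{lem:cauchy}
For $n\geq0$,
\begin{align}
\label{eq:C1}
\sum_{m=0}^n\frac{q^{m^2}y^mE(q^my)}{(q)_{n-m}(q)_m}&=\frac{E(q^ny)}{(q)_n},\\
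\label{eq:C2}
\sum_{m\geq0}\frac{q^{m^2}y^mE(q^my)}{(q)_m}&=1.
\end{align}
\end{lem}
\begin{proof}
Let $g_n(y)$ be the left side of (\ref{eq:C1}). For $n\geq1$, multiply its $m$-th term by $1-q^n=q^m(1-q^{n-m})+(1-q^m)$, and replace $m$ by $m+1$ in the second of the resulting sums. By (\ref{eq:E}),
\begin{equation*}
(1-q^n)g_n(y)=\sum_{m=0}^{n-1}\frac{q^{m^2+m}y^m}{(q)_{n-1-m}(q)_m}\Bigl(E(q^my)+q^{m+1}yE(q^{m+1}y)\Bigr)=g_{n-1}(qy).
\end{equation*}
Since $g_0(y)=E(y)$, this gives (\ref{eq:C1}). To get (\ref{eq:C2}), multiply (\ref{eq:C1}) by $(q)_n$ and let $n\to\infty$ in $\mathbb{Z}[[q,y]]$.
\end{proof}

\section{Palindromic polynomials}
\subsection{The series $P_\nu$}
For a partition $\nu$, define
\begin{equation}\label{eq:P}
P_\nu(y)=E(y)\sum_{\mu}\frac{q^{(\mu|\mu-\nu)}}{(q)_\mu}\,y^{|\mu|}.
\end{equation}
\begin{lem}\label{lem:trunc}
If $k\geq1$ and $k\geq\ell(\nu)$, then
\begin{equation}\label{eq:trunc}
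P_\nu(y)=\sum_{\ell(\mu)\leq k}\frac{q^{(\mu|\mu-\nu)}}{(q)_\mu}\,y^{|\mu|}E(q^{\mu_k}y).
\end{equation}
\end{lem}
\begin{proof}
Call the right side $T_k$. Since $\nu_{k+1}=0$, the factors in the summand of $T_{k+1}$ that involve $m=\mu_{k+1}$ form the summand of (\ref{eq:C1}) with $n=\mu_k$. Summing over $m$ gives $T_{k+1}=T_k$. Also $T_k\equiv P_\nu\pmod{y^k}$, because $|\mu|<k$ implies $\mu_k=0$. Now let $k\to\infty$.
\end{proof}

\subsection{Two recurrences}
\begin{prop}\label{prop:pal}
For every partition $\nu$, the series $P_\nu(y)$ is a polynomial, and
\begin{equation*}
y^{|\nu|}P_\nu(1/y)=P_\nu(y).
\end{equation*}
\end{prop}
\begin{proof}
We use induction on $n=|\nu|$. If $n=0$, then $P_\nu=1$, by (\ref{eq:trunc}) with $k=1$ and (\ref{eq:C2}). Let $n>0$ and $k=\ell(\nu)$. Then
\begin{equation*}
\rho=(\nu_1,\ldots,\nu_{k-1},\nu_k-1)\qquad\text{and}\qquad\tau=\nu-1^k
\end{equation*}
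are partitions of $n-1$ and $n-k$, and (\ref{eq:trunc}) applies to $\nu$, $\rho$ and $\tau$ with the same $k$. Denote by $t_\mu$ the summand of (\ref{eq:trunc}) for $\nu$, so that $\sum t_\mu=P_\nu(y)$. We have
\begin{align*}
\sum q^{\mu_k}\,t_\mu&=P_\rho(y),\\
\sum (1-yq^{\mu_k})\,t_\mu&=P_\tau(y/q),\\
\sum (1-q^{\mu_k})\,t_\mu&=y^kq^{k-n}P_\tau(qy).
\end{align*}
The first two equalities hold term by term, since $(\mu|\mu-\rho)=(\mu|\mu-\nu)+\mu_k$, $(\mu|\mu-\tau)=(\mu|\mu-\nu)+|\mu|$ and $E(q^{\mu_k-1}y)=(1-yq^{\mu_k})E(q^{\mu_k}y)$. In the third, the terms with $\mu_k=0$ vanish. In the remaining terms put $\mu=\kappa+1^k$, where $\ell(\kappa)\leq k$, and use
\begin{equation*}
(q)_\mu=(1-q^{\mu_k})(q)_\kappa,\qquad(\mu|\mu-\nu)=(\kappa+1^k|\kappa-\tau)=(\kappa|\kappa-\tau)+|\kappa|+k-n.
\end{equation*}
Combining the first equality with each of the other two, we obtain
\begin{align}
\label{eq:rec1}
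P_\nu(y)&=yP_\rho(y)+P_\tau(y/q),\\
\label{eq:rec2}
P_\nu(y)&=P_\rho(y)+y^kq^{k-n}P_\tau(qy).
\end{align}
So $P_\nu$ is a polynomial by induction. Finally, (\ref{eq:rec1}), the induction hypothesis and (\ref{eq:rec2}) give, in turn,
\begin{align*}
y^nP_\nu(1/y)&=y^{n-1}P_\rho(1/y)+y^nP_\tau\bigl(1/(qy)\bigr)\\
&=P_\rho(y)+y^n(qy)^{k-n}P_\tau(qy)=P_\nu(y).\qedhere
\end{align*}
\end{proof}

\section{Proof of the identity}
\subsection{The root system of type $B_2$}
\begin{proof}[Proof of the Theorem]
Let $S$ be the sum in the Theorem, and set
\begin{equation*}
F=E(y_1)E(y_2)E(y_1y_2)E(y_1y_2^2)\,S=\sum_{a,b\in\mathbb{Z}}c(a,b)\,y_1^ay_2^b.
\end{equation*}
Here $c(0,0)=1$, and $c(a,b)=0$ if $a<0$ or $b<0$. We must show that $F=1$.
\par Consider the partitions
\begin{equation*}
\overline{\mu}=(\mu_1+\mu_2,\ \mu_3+\mu_4,\ \ldots),\qquad\widetilde{\lambda}=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots),
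\end{equation*}
of sizes $|\mu|$ and $2|\lambda|$. The mixed term $\sum_s\lambda_s(\mu_{2s-1}+\mu_{2s})$ equals both $(\lambda|\overline{\mu})$ and $(\mu|\widetilde{\lambda})$. Summing first over $\lambda$, or first over $\mu$, we get from (\ref{eq:P})
\begin{equation}\label{eq:two}
E(y_1)S=\sum_\mu\frac{q^{(\mu|\mu)}}{(q)_\mu}\,y_2^{|\mu|}P_{\overline{\mu}}(y_1),\qquad
E(y_2)S=\sum_\lambda\frac{q^{(\lambda|\lambda)}}{(q)_\lambda}\,y_1^{|\lambda|}P_{\widetilde{\lambda}}(y_2).
\end{equation}
\par The substitution $\sigma_1\colon(y_1,y_2)\mapsto(y_1^{-1},y_1y_2)$ is a continuous automorphism of the ring $K[y_1^{\pm1}][[y_2]]$. By Proposition \ref{prop:pal}, the first series in (\ref{eq:two}) lies in this ring, and $\sigma_1$ fixes each of its terms. Moreover, $\sigma_1$ interchanges $E(y_2)$ and $E(y_1y_2)$, and fixes $E(y_1y_2^2)$. Hence $F$ lies in this ring and is fixed by $\sigma_1$, that is,
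\begin{equation*}
c(a,b)=c(b-a,b).
\end{equation*}
\par In the same way, the automorphism $\sigma_2\colon(y_1,y_2)\mapsto(y_1y_2^2,y_2^{-1})$ of $K[y_2^{\pm1}][[y_1]]$ fixes the second series in (\ref{eq:two}), interchanges $E(y_1)$ and $E(y_1y_2^2)$, and fixes $E(y_1y_2)$. Hence
\begin{equation*}
c(a,b)=c(a,2a-b).
\end{equation*}
Both relations hold for all $a,b\in\mathbb{Z}$. Applying them alternately gives
\begin{equation*}
c(a,b)=c(b-a,b)=c(b-a,b-2a)=c(-a,b-2a)=c(-a,-b).
\end{equation*}
Therefore $c(a,b)=0$ unless $a=b=0$, and $F=1$.
\end{proof}

\subsection{Other root systems}
The identities in the other types (cf. \cite{Hu}, \cite{B2}, \cite{B3}, \cite{BK}) require no further computation. Let $R$ be the root system of a simple complex Lie algebra, with simple roots $\alpha_1,\ldots,\alpha_l$, simple reflections $s_i$ and positive roots $R_+$. For $\beta=\sum b_i\alpha_i$, put $y^\beta=\prod y_i^{b_i}$. For $i\neq j$, put $a_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle$, and write $i\sim j$ if $a_{ij}>0$. Given partitions $\lambda^1,\ldots,\lambda^l$ and $i\sim j$, set
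\begin{equation*}
M_{ij}=M_{ji}=\sum_{s\geq1}\lambda^i_{\lceil s/a_{ji}\rceil}\,\lambda^j_{\lceil s/a_{ij}\rceil}.
\end{equation*}
\begin{thm}
\begin{equation*}
\prod_{\alpha\in R_+}\prod_{m>0}\frac1{1-q^my^\alpha}
=\sum_{\lambda^1,\ldots,\lambda^l}q^{-\sum_{i<j,\ i\sim j}M_{ij}}\prod_{i=1}^l\frac{q^{(\lambda^i|\lambda^i)}}{(q)_{\lambda^i}}\,y_i^{|\lambda^i|}.
\end{equation*}
\end{thm}
\begin{proof}
Let $S$ be the right side, and fix $i$. For $j\sim i$, repeat each part of $\lambda^j$ exactly $a_{ij}$ times, and then add up consecutive blocks of $a_{ji}$ parts. The result is a partition $\nu^j$ of $a_{ij}|\lambda^j|$ with $M_{ij}=(\lambda^i|\nu^j)$. Summing over $\lambda^i$ first, we write $E(y_i)S$ as a sum, over the other partitions, of scalar multiples of
\begin{equation*}
P_\nu(y_i)\prod_{j\neq i}y_j^{|\lambda^j|},\qquad\nu=\sum_{j\sim i}\nu^j.
\end{equation*}
By Proposition \ref{prop:pal}, these terms are fixed by the automorphism $y^\beta\mapsto y^{s_i\beta}$ of the ring $K[y_i^{\pm1}][[y_j:j\neq i]]$, which sends $y_i$ to $y_i^{-1}$ and $y_j$ to $y_jy_i^{a_{ij}}$. Since $s_i$ permutes $R_+\setminus\{\alpha_i\}$ (cf. \cite[10.2]{H}), the power series $F=S\prod_{\alpha\in R_+}E(y^\alpha)$ is fixed as well.
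\par Suppose that some $y^\beta$ with $\beta\neq0$ occurs in $F$, and choose such a $\beta$ of least height. As $\langle\beta,\beta\rangle>0$, there is an $i$ with $\langle\beta,\alpha_i^\vee\rangle>0$. Then $y^{s_i\beta}$ occurs in $F$, while $s_i\beta$ is nonzero and of smaller height, a contradiction. So $F$ equals its constant term $1$.
\end{proof}

\end{document}
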